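\documentclass[11pt]{article}

\usepackage[letterpaper, hmargin=1in, top=1in, bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
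\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\var}{Var}

\title{Mesoscopic statistics of Wigner matrices, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the central limit theorem of He and Knowles for linear eigenvalue statistics of Wigner matrices on all mesoscopic scales. The proof rests on one recursion in the size of the matrix and needs only four moments of the entries.
\end{abstract}

\section{Introduction}

Consider an $N\times N$ Wigner matrix $H$, scaled so that its limiting eigenvalue density is the semicircle law on $[-2,2]$. We are interested in the fluctuations of
\begin{equation} \label{stat}
\tr f\bigg(\frac{H-E}{\eta}\bigg)
\end{equation}
for a test function $f$, an energy $E\in(-2,2)$, and a \emph{mesoscopic} scale $\eta=N^{-\alpha}$ with $0<\alpha<1$.

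Boutet de Monvel and Khorunzhy \cite{BK} showed that these fluctuations are Gaussian when $f(x)=(x-\ii)^{-1}$, for Gaussian $H$ and all $\alpha$, and for a class of Wigner matrices and $\alpha<1/8$. Lodhia and Simm \cite{LoSi} treated general $f$ and $\alpha<1/3$. The full range $\alpha<1$ is due to He and Knowles \cite{HK}. Their proof starts from the local semicircle law \cite{EYY,BGK}, computes all moments of \eqref{stat} by cumulant expansions, and lowers the moment assumption to $4+c$ by Green function comparison. The shortest later proofs that we know are those of Landon and Sosoe \cite{LaSo}, who expand the characteristic function instead of the moments, and of He \cite{He}. Both are written for smoother test functions and for entries with moments of all orders, and both still rest on the entrywise local law and the cumulant expansion. See \cite{EL} for a recent extension of this approach and further references.

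Here we prove the theorems of \cite{HK} directly. There is no cumulant expansion, no truncation of the entries and no comparison argument, and no theorem about random matrices is quoted. From probability theory we borrow only Burkholder's inequality and the martingale central limit theorem. The real and complex cases are handled together.

The idea is to build $H$ one row and column at a time while the spectral parameter moves along a straight line. Let $H^{[k]}$ be the upper left $k\times k$ corner of $H$, let $m=m(z)$ be the Stieltjes transform of the semicircle law, and set
\begin{equation} \label{defS}
z_k := z+\Big(1-\frac kN\Big)m\,,\qquad S_k := \tr (H^{[k]}-z_k)^{-1}-km\,.
\end{equation}
Then $S_0=0$, and $S_N=\tr(H-z)^{-1}-Nm(z)$ is the quantity of interest. To leading order, the effect of adding a row cancels that of moving $z_k$. What remains is described by an exact identity, \eqref{rec} below, whose main term is a centred quadratic form in the new row.

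We use this identity twice. In Section \ref{sec:law}, a stopping time and Gr\"onwall's inequality bound $S_N$ in $L^2$ by $1/\im z$, up to logarithms. In Section \ref{sec:mart} we insert this bound back into the identity and find that $S_N$ is close to a martingale. The conditional variance of each increment is, up to a negligible diagonal term, the trace of a product of resolvents of one matrix, and Cauchy's formula evaluates it. The approximation is linear and holds in $L^1$, so in Section \ref{sec:gen} we can integrate it over $z$ to reach general test functions.

Several ingredients have precedents. Following the resolvent along a characteristic goes back to Pastur \cite{Pa}. Huang and Landon \cite{HL} used this method to prove rigidity and a mesoscopic central limit theorem for Dyson Brownian motion, and our two steps are a discrete counterpart of theirs. Von Soosten and Warzel \cite{SW} used it to prove a weak local law for Wigner matrices whose entries can be generated by a diffusion. That the limiting spectra of minors obey a Burgers-type equation is known in free probability \cite{ST,JP}. The combination of Schur's formula with the martingale central limit theorem is classical \cite{BY} and is the method of \cite{LoSi}. There the martingale is $\E(\tr(H-z)^{-1}\,|\,H^{[k]})$, so that its increments involve conditional expectations of resolvents, which ours do not. A martingale over successive minors is used in \cite{BCEHK} for the largest eigenvalue. Local laws under four moments are known \cite{GNT}. What we have not found in the literature is the use of \eqref{defS} to prove either a local law or the mesoscopic central limit theorem.

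\subsection*{Conventions}
The letters $C$ and $c$ stand for positive constants that depend only on fixed parameters. We write $A\lesssim B$ for $A\le C(1+\log N)^CB$, and $\norm{X}_p:=(\E|X|^p)^{1/p}$.

\section{Results}

\begin{definition}[Wigner matrix] \label{def:W}
Fix $K>0$. A Hermitian $N\times N$ random matrix $H$ is a \emph{Wigner matrix} if its entries $(H_{ij})_{i\le j}$ are independent and centred, and
\[
\E|H_{ij}|^2=\frac1N\,,\qquad \E|H_{ij}|^4\le \frac K{N^2}\quad (i\ne j)\,,\qquad \E H_{ii}^2\le \frac KN\,.
\]
We assume that either $H$ is real, and set $\beta:=1$, or $\E H_{ij}^2=0$ for $i\neq j$, and set $\beta:=2$.
\end{definition}

Let $\bH$ be the open upper half-plane, and put
\[
\varrho(x):=\frac1{2\pi}\sqrt{(4-x^2)_+}\,,\qquad m(z):=\int\frac{\varrho(x)}{x-z}\,\dd x\,.
\]
Fix $E\in(-2,2)$ and $\alpha\in(0,1)$, and let $\eta:=N^{-\alpha}$. The first theorem concerns
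\[
\hat Y(b):=\eta\big(\tr(H-E-b\eta)^{-1}-Nm(E+b\eta)\big)\,.
\]
Its limit is described by the centred complex Gaussian process $(Y(b))_{b\in\bH}$ with
\begin{equation} \label{covY}
\E\, Y(b_1)\ol{Y(b_2)}=-\frac2{(b_1-\bar b_2)^2}\,,\qquad \E\, Y(b_1)Y(b_2)=0\,.
\end{equation}

\begin{theorem}[Convergence of the resolvent] \label{thm1}
For a Wigner matrix $H$ and fixed $b_1,\dots,b_p\in\bH$, as $N\to\infty$,
\[
(\hat Y(b_1),\dots,\hat Y(b_p))\overset{d}{\longrightarrow}\beta^{-1/2}\,(Y(b_1),\dots,Y(b_p))\,.
\]
\end{theorem}

For $r,s>0$, the class $\mathcal C^{1,r,s}(\R)$ consists of the $\mathcal C^1$ functions $f:\R\to\R$ with uniformly $r$-H\"older derivative and $|f(x)|+|f'(x)|\le C(1+|x|)^{-1-s}$. The second theorem concerns
\[
\hat Z(f):=\tr f\bigg(\frac{H-E}\eta\bigg)-N\int\varrho(x)f\bigg(\frac{x-E}\eta\bigg)\dd x\,.
\]
Let $Z$ be the centred real Gaussian process with covariance
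\[
V(f_1,f_2):=\frac1{2\pi^2}\int\frac{(f_1(x)-f_1(y))(f_2(x)-f_2(y))}{(x-y)^2}\,\dd x\,\dd y\,.
\]

\begin{theorem}[Convergence of general test functions] \label{thm2}
For a Wigner matrix $H$ and fixed $f_1,\dots,f_p\in\mathcal C^{1,r,s}(\R)$, as $N\to\infty$,
\[
(\hat Z(f_1),\dots,\hat Z(f_p))\overset{d}{\longrightarrow}\beta^{-1/2}\,(Z(f_1),\dots,Z(f_p))\,.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 2.2 and 2.3 and Remark 2.4 of \cite{HK}, where $4+c$ moments are assumed off the diagonal and $2+c$ on it. As an intermediate step, \cite{HK} also obtain convergence of moments when the entries have moments of all orders. Our proof does not pass through that statement.
\end{remark}

\section{Tools}

For a square matrix $A$ of any size we write $\ul A:=\frac1N\tr A$. Recall that for $z\in\bH$ the number $m=m(z)$ satisfies $z=-m-1/m$, $|m|<1$ and $\im m>0$. Moreover, $|m(z)-m_0|\le C|z-E|$, where $m_0:=\frac12(-E+\ii\sqrt{4-E^2})$ has modulus one.

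\begin{lemma}[Schur's formula] \label{lem:schur}
Let $\tilde A=\big(\begin{smallmatrix}A&h\\h^*&d\end{smallmatrix}\big)$ be a Hermitian $k\times k$ matrix with $d\in\R$. Let $\zeta\in\bH$ and $G:=(A-\zeta)^{-1}$. Then
\[
\big((\tilde A-\zeta)^{-1}\big)_{kk}=\frac1{d-\zeta-h^*Gh}\,,\qquad \tr(\tilde A-\zeta)^{-1}-\tr G=\frac{1+h^*G^2h}{d-\zeta-h^*Gh}\,,
\]
and the last expression has modulus at most $1/\im\zeta$.
\end{lemma}

\begin{proof}
The identities follow by block inversion. The denominator has imaginary part $-(1+|Gh|^2)\im\zeta$, and $|h^*G^2h|\le|Gh|^2$ because $G$ is normal.
\end{proof}

\begin{lemma}[Quadratic forms] \label{lem:quad}
Let $h=(H_{ik})_{i<k}$, and let $A,B$ be deterministic matrices of size $k-1$, symmetric if $\beta=1$. Then $[A]:=\sum_{i\ne j}\bar h_iA_{ij}h_j$ is centred, and
\begin{gather}
\E[A][B]=\frac2{\beta N^2}\Big(\tr AB-\sum_iA_{ii}B_{ii}\Big)\,, \label{q1}\\
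\norm{[A]}_4^2\le\frac C{N^2}\tr AA^*\,,\qquad \norm{h^*Ah-\ul A-[A]}_2^2\le\frac C{N^2}\sum_i|A_{ii}|^2\,. \label{q2}
\end{gather}
\end{lemma}

\begin{proof}
Expanding the product gives \eqref{q1}. The last bound holds because $h^*Ah-\ul A-[A]=\sum_iA_{ii}(|h_i|^2-1/N)$. For martingale differences $X_j$, Burkholder's inequality \cite[Theorem 2.10]{HH} gives $\norm{\sum X_j}_4^2\le C\norm{\sum|X_j|^2}_2\le C\sum\norm{X_j}_4^2$. Apply this first to the outer and then to the inner sum in $\sum_jh_j\sum_{i<j}\bar h_iA_{ij}$, and treat the terms $i>j$ in the same way.
\end{proof}

The next lemma is a form of the monotonicity in $\im z$ that is commonly used in proofs of local laws; see for instance \cite{BGK,CMS}.

\begin{lemma} \label{lem:mono}
Let $g$ be the Stieltjes transform of a finite positive measure on $\R$. If $0<y\le y_*$, then
\[
y\,|g(x+\ii y)-g(x+\ii y_*)|\le y_*\im g(x+\ii y_*)\,.
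\]
\end{lemma}

\begin{proof}
For $z=x+\ii y$, $z_*=x+\ii y_*$ and $t\in\R$ we have $y/|t-z|\le y_*/|t-z_*|$. Hence $y\,|\frac1{t-z}-\frac1{t-z_*}|\le y_*^2/|t-z_*|^2$, and we integrate over $t$.
\end{proof}

Finally, we use the martingale central limit theorem in Lyapunov's form \cite[Theorem 35.12]{Bi}. The case $\sigma=0$ is trivial.

\begin{theorem} \label{thm:mclt}
For each $N$, let $\xi_1,\dots,\xi_N$ be real martingale differences for a filtration $(\mathcal F_k)$. If $\sum_k\E(\xi_k^2\,|\,\mathcal F_{k-1})$ converges in $L^1$ to a constant $\sigma^2$ and $\sum_k\E\xi_k^4\to0$, then $\sum_k\xi_k\overset d\longrightarrow\mathcal N(0,\sigma^2)$.
\end{theorem}

\section{A local law} \label{sec:law}

This section sets up the recursion and derives from it the following a priori bounds. The constants depend only on $K$.

\begin{proposition} \label{prop:law}
Let $H$ be a Wigner matrix. For all $N\ge1$ and all $z=x+\ii y\in\bH$,
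\begin{enumerate}
\item $\norm{\tr(H-z)^{-1}-Nm(z)}_2\lesssim 1/y$,
\item $\norm{((H-z)^{-1})_{ii}}_2^2\lesssim1+1/(Ny^2)$ for every $i$.
\end{enumerate}
\end{proposition}

\subsection{The recursion} \label{sec:rec}
Let $z=x+\ii y\in\bH$, $m:=m(z)$ and $v:=\im m$, and define $z_k$ and $S_k$ by \eqref{defS}. Thus
\[
z_k=-\frac1m-\frac{km}N\,,\qquad y_k:=\im z_k=y+\Big(1-\frac kN\Big)v\,,\qquad y_0=\frac v{|m|^2}\,.
\]
The numbers $y_k$ decrease to $y_N=y$ in steps of $v/N$. If $Ny\ge1$, comparison with an integral therefore gives, for fixed $p>0$,
\begin{equation} \label{sums}
\frac vN\sum_{k=1}^N\frac1{y_k}\le1+\log N\,,\qquad \frac vN\sum_{k=1}^N\frac1{y_k^{1+p}}\le\frac C{y^p}\,.
\end{equation}

Consider the step from $k-1$ to $k$, where $1\le k\le N$. We write $\E_{k-1}$ and $\var_{k-1}$ for the expectation and variance given $H^{[k-1]}$, and suppress the index $k$ in the following notation. The quantities
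\[
G:=(H^{[k-1]}-z_k)^{-1}\,,\qquad \delta:=\ul G-\frac{km}N\,,\qquad P:=1+\ul{G^2}\,,\qquad W:=1+\ul{GG^*}
\]
depend only on $H^{[k-1]}$; the trace of an empty matrix is zero. The new column $h:=(H_{ik})_{i<k}$ and the entry $H_{kk}$ enter through
\[
Q:=h^*Gh-\ul G-H_{kk}\,,\qquad Q':=h^*G^2h-\ul{G^2}\,,\qquad T:=\tr(H^{[k]}-z_k)^{-1}-\tr G\,.
\]
The denominator in Lemma \ref{lem:schur} is $H_{kk}-z_k-h^*Gh=1/m-\delta-Q$. Hence $(1/m-\delta-Q)T=P+Q'$, and
\begin{equation} \label{T}
T=mP+mQ'+m(\delta+Q)T\,,\qquad |T|\le1/y_k\,.
\end{equation}
To account for the motion of the spectral parameter, let $G_-:=(H^{[k-1]}-z_{k-1})^{-1}$. Using $G_-=G+\frac mNGG_-$ twice, we find
\begin{equation} \label{S}
S_{k-1}=N\delta+mP+R\,,\qquad R:=\frac{m^2}N\,\ul{G^2G_-}\,.
\end{equation}
Since $S_k=N\delta+T$, the terms $mP$ cancel and we arrive at the recursion
\begin{equation} \label{rec}
S_k-S_{k-1}=T-mP-R=mQ'+m(\delta+Q)T-R\,.
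\end{equation}

Clearly $\E_{k-1}Q=\E_{k-1}Q'=0$. The operator norms of $G$ and $G_-$ are at most $1/y_k$, so that, using \eqref{q2},
\begin{equation} \label{byW}
|P|\le W\,,\qquad |R|\le\frac{|m|^2W}{Ny_k}\,,\qquad \E_{k-1}|Q|^2+y_k^2\,\E_{k-1}|Q'|^2\le\frac{CW}N\,.
\end{equation}
Finally, the identity $y_k\ul{GG^*}=\im\ul G$ gives
\begin{equation} \label{W}
W=\frac{y_0+\im\delta}{y_k}\,,\qquad\text{whence}\qquad |m|W\le\frac{1+|\delta|}{y_k}\,,\qquad |m|^2W\le\frac{v+|\delta|}{y_k}\,.
\end{equation}

\subsection{Proof of Proposition \ref{prop:law} (i)}
Put $X_k:=y_kS_k$. We first show that
\begin{equation} \label{tail}
\bP(|X_N|>\lambda)\lesssim\lambda^{-2}\qquad\text{if}\quad 1\le\lambda\le Nyv/12\,.
\end{equation}
Note that $Ny\ge12$ here. Let $\tau$ be the first $k$ with $|X_k|>\lambda$, and $\tau:=\infty$ if there is none.

Step 1. We estimate one increment on the event $\{\tau\ge k\}$, which is determined by $H^{[k-1]}$. By \eqref{S}, \eqref{byW} and \eqref{W}, we have $y_k|N\delta-S_{k-1}|\le2(1+|\delta|)$. As $y_k|S_{k-1}|\le\lambda$ and $Ny_k\ge4$, it follows that
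\begin{equation} \label{delta}
|\delta|\le\frac{6\lambda}{Ny_k}\le\frac v2\,,\qquad |N\delta-S_{k-1}|\le\frac3{y_k}\,,\qquad |m|^2W\le\frac{2v}{y_k}\,.
\end{equation}
We may therefore rewrite \eqref{T} as
\[
T-mP=a\delta+\frac{mQ'+mQT}{1-m\delta}\,,\qquad a:=\frac{m^2P}{1-m\delta}\,,\qquad |a|\le\frac{v+|\delta|}{(1-|\delta|)y_k}\le\frac{v+4|\delta|}{y_k}\le\frac{3v}{y_k}\,.
\]
From this, \eqref{byW} and $|T|\le1/y_k$ we get $\var_{k-1}T\le Cv/(Ny_k^3)$. Since $Q$ is conditionally centred, Cauchy--Schwarz then gives
\[
|\E_{k-1}mQT|\le\big(\E_{k-1}|mQ|^2\,\var_{k-1}T\big)^{1/2}\le\frac{Cv}{Ny_k^2}\,.
\]
The same bound holds for $|R|$ and for $|a(\delta-S_{k-1}/N)|$. Hence \eqref{rec} yields
\[
\Big|\E_{k-1}S_k-\Big(1+\frac aN\Big)S_{k-1}\Big|\le\frac{Cv}{Ny_k^2}\,.
\]
The factor $1+a/N$ is compensated by the decrease of $y_k$, because $y_k|1+a/N|\le y_{k-1}+4|\delta|/N$. Altogether,
\begin{equation} \label{onestep}
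|\E_{k-1}X_k|\le(1+p_k)|X_{k-1}|+q_k\,,\qquad \var_{k-1}X_k\le q_k\,,
\end{equation}
where $p_k:=24\lambda/(Ny_k)^2$ and $q_k:=Cv/(Ny_k)$.

Step 2. The stopped process $X_{k\wedge\tau}$ satisfies \eqref{onestep} everywhere. So $u_k:=\max\{1,\norm{X_{k\wedge\tau}}_2\}$ obeys
\[
u_k\le\Big(\big((1+p_k)u_{k-1}+q_k\big)^2+q_k\Big)^{1/2}\le(1+p_k)u_{k-1}+2q_k\,,\qquad u_0=1\,.
\]
By \eqref{sums}, $\sum p_k\le C\lambda/(Nyv)\le C$ and $\sum q_k\lesssim1$. Hence $u_N\lesssim1$. Since $|X_N|>\lambda$ implies $|X_{N\wedge\tau}|>\lambda$, Chebyshev's inequality proves \eqref{tail}.

Step 3. Write $X(z):=X_N$. We claim that $\bP(|X(z)|>26\lambda)\lesssim\lambda^{-2}$ for all $z\in\bH$ and $\lambda\ge1$. By \eqref{tail} and the trivial bound $|X(z)|\le2N$, we may assume that $Nyv<12\lambda<N$. Since $t\im m(x+\ii t)\to1$ as $t\to\infty$, there is a point $z_*=x+\ii y_*$ with $y_*>y$ and $Ny_*\im m(z_*)=12\lambda$. Lemma \ref{lem:mono}, applied to $\tr(H-\cdot)^{-1}$ and to $Nm$, gives
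\[
|X(z)|\le2|X(z_*)|+2Ny_*\im m(z_*)=2|X(z_*)|+24\lambda\,.
\]
The claim follows from \eqref{tail} at $z_*$. Integrating it and using $|X(z)|\le 2N$ again, we get $\E|X(z)|^2\lesssim1$. \qed

\subsection{Proof of Proposition \ref{prop:law} (ii)}
After relabelling, we may take $i=N$. Let $g(z):=((H-z)^{-1})_{NN}$ and use the notation of the step $k=N$. By Lemma \ref{lem:schur}, $g(z)=m/(1-m(\delta+Q))$. Part (i) and $N\delta=S_N-T$ give $\norm\delta_2\lesssim1/(Ny)$. For $Ny\ge1$ we deduce from \eqref{byW} and \eqref{W} that
\[
\bP(|g(z)|>2)\le\bP\big(|m(\delta+Q)|>1/2\big)\le4\norm{m(\delta+Q)}_2^2\lesssim\frac1{Ny}\,.
\]
The resulting bound is trivial for $Ny<1$. For $\lambda\ge1$, Lemma \ref{lem:mono} gives $|g(z)|\le2\lambda|g(x+\ii\lambda y)|$, and therefore $\bP(|g(z)|>4\lambda)\lesssim1/(N\lambda y)$. We conclude by integrating this tail bound, using $|g(z)|\le1/y$. \qed

\section{Martingale approximation of the resolvent} \label{sec:mart}

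From now on $N$ is large. Let $\kappa:=\frac12\min\{\alpha,1-\alpha\}$ and
\[
\Omega_N:=\big\{b\in\bC\setminus\R:\ |b|+|\im b|^{-1}\le N^\kappa\big\}\,.
\]
For $b\in\Omega_N$ we take $z:=E+b\eta$ in Section \ref{sec:rec}. Denote the off-diagonal parts of $Q$ and $Q'$ by $U:=[G]$ and $U':=[G^2]$, and define the martingale differences
\[
\xi_k(b):=\eta\, m\,U'=\eta\, m(z)\sum_{i\ne j}\bar h_i\big((H^{[k-1]}-z_k)^{-2}\big)_{ij}h_j\,.
\]
The formulas for $\hat Y(b)$ and $\xi_k(b)$ make sense in both half-planes, and replacing $b$ by $\bar b$ conjugates them.

Let $\phi_b(x):=(x-b)^{-1}$, and extend $V$ bilinearly to complex functions. The difference quotient of $\phi_b$ at $(x,y)$ is $-\phi_b(x)\phi_b(y)$, so the residue theorem gives
\begin{equation} \label{Vphi}
V(\phi_{b_1},\phi_{b_2})=\frac1{2\pi^2}\bigg(\int\phi_{b_1}\phi_{b_2}\,\dd x\bigg)^2=
\begin{cases}-2(b_1-b_2)^{-2}&\text{if }\im b_1\im b_2<0\,,\\0&\text{if }\im b_1\im b_2>0\,.\end{cases}
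\end{equation}
Both theorems will follow from the next lemma.

\begin{lemma} \label{lem:main}
\begin{enumerate}
\item Uniformly for $b\in\Omega_N$,
\[
\Big\lVert\hat Y(b)-\sum_k\xi_k(b)\Big\rVert_1\lesssim\frac{N^{-\kappa/4}}{|\im b|}\,.
\]
\item Uniformly for $b\in\Omega_N$,
\[
\sum_k\E|\xi_k(b)|^2\le\frac C{|\im b|^2}\,,\qquad \sum_k\E|\xi_k(b)|^4\le\frac{CN^{-\kappa}}{|\im b|^4}\,.
\]
\item For fixed $b_1,b_2\in\bC\setminus\R$,
\[
V_N(b_1,b_2):=\sum_k\E_{k-1}\,\xi_k(b_1)\xi_k(b_2)\longrightarrow\frac1\beta V(\phi_{b_1},\phi_{b_2})\qquad\text{in }L^1\,.
\]
\end{enumerate}
\end{lemma}

By conjugation we may assume that $b$ and $b_1$ lie in $\bH$. For $b\in\Omega_N\cap\bH$ we have $|z-E|\le N^{-\kappa}$ and $Ny\ge N^\kappa$. In particular $v\ge c$ and $y_k\le2$.

\subsection{Preliminary estimates}
Put
\[
\psi:=(Ny_k)^{-1/2}\,,\qquad \theta\equiv\theta_k:=(y_k+\psi^2)^{1/4}\,.
\]
Here $\psi$ is the size of $Q$, and $\theta$ is the factor that we shall gain in each error term. We have
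\begin{equation} \label{theta}
\psi\le\theta^2\le C\,,\qquad \theta_k\le(y_k/y)^{1/4}\,\theta_N\,,\qquad \theta_N\le CN^{-\kappa/4}\,.
\end{equation}

\begin{lemma} \label{lem:prelim}
Let $g_k(\zeta):=\frac1N\tr(H^{[k-1]}-\zeta)^{-1}$. Uniformly in $k$, $b\in\Omega_N\cap\bH$ and $\zeta\in\bH$,
\begin{gather}
\Big\lVert g_k(\zeta)-\frac{km}N\Big\rVert_2\lesssim|\zeta-z_k|+\frac1N+\frac1{N\im\zeta}\,,\qquad \frac1N\sum_i\E|G_{ii}|^2\lesssim\frac{\theta^4}{y_k}\,, \label{e1}\\
\norm\delta_2\lesssim\psi^2\,,\qquad y_k\norm P_2+y_k^2\norm{\ul{G^3}}_2\lesssim\theta^4\,,\qquad y_k\norm W_2\le C\,, \label{e2}\\
\norm U_4+y_k\norm{U'}_4\le C\psi\,,\qquad \norm{Q-U}_2+y_k\norm{Q'-U'}_2\lesssim\theta^2\psi\,. \label{e3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{e1} are trivial for $k=1$. For $k\ge2$ let $t:=(k-1)/N$, and apply Proposition \ref{prop:law} to $t^{-1/2}H^{[k-1]}$, which is a Wigner matrix of size $k-1$ with the same $K$. Part (ii) gives the second bound. Part (i) gives $\norm{g_k(\zeta)-t\tilde m}_2\lesssim1/(N\im\zeta)$, where $\tilde m:=t^{-1/2}m(t^{-1/2}\zeta)\in\bH$ satisfies $\zeta=-1/\tilde m-t\tilde m$. Subtracting $z_{k-1}=-1/m-tm$, we get
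\[
\zeta-z_{k-1}=\frac{\tilde m-m}m\Big(\frac1{\tilde m}-tm\Big)\,.
\]
The last factor has imaginary part at most $-tv$, so that $t|\tilde m-m|\le|\zeta-z_{k-1}|/v$. This proves \eqref{e1}.

The choice $\zeta=z_k$ bounds $\delta$. In particular $\norm\delta_2\le1$, and \eqref{W} bounds $W$. Cauchy's formula on the circle $|\zeta-z_k|=y_k/2$ bounds $g_k'(z_k)=P-1$ and $g_k''(z_k)=2\ul{G^3}$. This proves \eqref{e2}. Finally, \eqref{e3} follows from \eqref{q2} applied conditionally on $H^{[k-1]}$, together with the bounds on $W$ and $G_{ii}$, the bound $\E H_{kk}^2\le K\theta^4\psi^2$, and
\begin{equation} \label{diag}
|(G^2)_{ii}|\le(GG^*)_{ii}\le|G_{ii}|/y_k\,.
\end{equation}
This completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main} (i)}
Split \eqref{rec} as $S_k-S_{k-1}=mU'+A_k+B_k$, where
\[
A_k:=m(Q'-U')+m(QT-\E_{k-1}QT)\,,\qquad B_k:=m\delta T+m\E_{k-1}QT-R\,.
\]
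We claim that
\begin{equation} \label{AB}
y_k\norm{A_k}_2\lesssim\theta\psi\,,\qquad y_k\norm{B_k}_1\lesssim\theta\psi^2\,.
\end{equation}
By \eqref{T}, \eqref{e2} and \eqref{e3},
\[
y_k\norm T_2\le y_k\norm P_2+y_k\norm{Q'}_2+\norm{\delta+Q}_2\lesssim\theta^2\,.
\]
Since $y_k|T|\le1$, this implies $y_k\norm T_4\lesssim\theta$. Therefore
\begin{equation} \label{QT}
y_k\norm{QT}_2\le y_k\norm T_4\norm U_4+\norm{Q-U}_2\lesssim\theta\psi\,,
\end{equation}
and the bound on $A_k$ follows.

We turn to the three terms of $B_k$. The first satisfies $y_k\norm{\delta T}_1\lesssim\theta^2\psi^2$. For the second, multiply \eqref{T} by $Q$ to get
\[
\E_{k-1}QT=m\,\E_{k-1}UU'+m\,\E_{k-1}(QQ'-UU')+m\,\E_{k-1}(\delta+Q)QT\,.
\]
Here $y_k\norm{QQ'-UU'}_1\lesssim\theta^2\psi^2$ by \eqref{e3}, and $y_k\norm{(\delta+Q)QT}_1\lesssim\theta\psi^2$ by \eqref{QT}. Moreover, \eqref{q1} and \eqref{diag} give
\[
y_k\norm{\E_{k-1}UU'}_1\le\frac{2y_k}N\norm{\ul{G^3}}_1+\frac2{N^2}\sum_i\E|G_{ii}|^2\lesssim\theta^4\psi^2\,.
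\]
For the third term, we use $G_-=G+\frac mNGG_-$ once more:
\[
y_k\norm R_1\le\frac{y_k}N\norm{\ul{G^3}}_1+\frac{\norm W_1}{N^2y_k}\lesssim\theta^4\psi^2\,.
\]
This proves \eqref{AB}.

The $A_k$ are martingale differences and hence orthogonal. By \eqref{AB}, \eqref{theta} and \eqref{sums},
\[
\Big\lVert\sum_k(A_k+B_k)\Big\rVert_1\lesssim\bigg(\frac1N\sum_k\frac{\theta_k^2}{y_k^3}\bigg)^{1/2}+\frac1N\sum_k\frac{\theta_k}{y_k^2}\le\frac{C\theta_N}y\,.
\]
It remains to multiply by $\eta$, since $\hat Y(b)=\eta S_N$, $S_0=0$ and $y=\eta\im b$. \qed

\subsection{Proof of Lemma \ref{lem:main} (ii) and (iii)}
By \eqref{e3} we have $\norm{\xi_k(b)}_4^2\le C\eta^2/(Ny_k^3)$. By \eqref{sums}, the two sums in (ii) are thus at most $C\eta^2/y^2$ and $C\eta^4/(Ny^5)$, as required.

For (iii), let $z:=E+b_1\eta$ and $w:=E+b_2\eta$. Let $w_k$ and $\tilde G$ be the analogues of $z_k$ and $G$ for $w$. By \eqref{q1},
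\begin{equation} \label{VN}
V_N(b_1,b_2)=\frac{2m(z)m(w)}\beta\,\frac{\eta^2}N\sum_k\Big(\ul{G^2\tilde G^2}-\frac1N\sum_i(G^2)_{ii}(\tilde G^2)_{ii}\Big)\,.
\end{equation}
Put $d_k:=\eta+1-k/N$. The point $(z_k-E)/d_k$ is a convex combination of $b_1$ and $m(z)$, and $(w_k-E)/d_k$ is one of $b_2$ and $m(w)$. Hence these points stay in a fixed compact subset of $\bC\setminus\R$. Choose a fixed contour $\Gamma$ enclosing this set and consisting of a circle in $\bH$ and its mirror image, both positively oriented. By the spectral theorem and the residue theorem,
\begin{equation} \label{contour}
\ul{G^2\tilde G^2}=\frac1{2\pi\ii}\oint_{E+d_k\Gamma}\frac{g_k(\zeta)\,\dd\zeta}{(\zeta-z_k)^2(\zeta-w_k)^2}\,.
\end{equation}

We replace $g_k$ by $m_0$ on the upper circle and by $\ol{m_0}$ on the lower one, and we drop the sum over $i$ in \eqref{VN}. By \eqref{e1} and \eqref{diag}, each of these operations changes the $k$th summand by $\lesssim d_k^{-3}(d_k+1/(Nd_k))$ in $L^1$. The total change in $V_N$ is $\lesssim\eta+1/(N\eta)$, which tends to zero.

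If $b_2\in\bH$, then both poles lie inside the upper circle and the modified integral \eqref{contour} vanishes. If $\im b_2<0$, it equals $-2(m_0-\ol{m_0})/(z_k-w_k)^3$. In this case $m(z)\to m_0$ and $m(w)\to\ol{m_0}$, so that $m(z)m(w)\to1$. With $t_k:=(N-k)/(N\eta)$, the remaining sum is
\[
\frac1{N\eta}\sum_k\frac{-2(m_0-\ol{m_0})}{\big(b_1-b_2+t_k(m(z)-m(w))\big)^3}\longrightarrow\int_0^\infty\frac{-2(m_0-\ol{m_0})\,\dd t}{\big(b_1-b_2+t(m_0-\ol{m_0})\big)^3}=-\frac1{(b_1-b_2)^2}\,.
\]
Indeed, the mesh $1/(N\eta)$ tends to zero, $t_1\to\infty$, and the summands are $O((1+t_k)^{-3})$. In both cases the limit of $V_N$ is $\beta^{-1}$ times \eqref{Vphi}. \qed

\section{Convergence of the resolvent and of general functions} \label{sec:gen}

Call $f:\R\to\R$ \emph{admissible} if $f=\int\phi_b\,\mu(\dd b)$ for a complex measure $\mu$ on $\bC\setminus\R$ such that $\mu(\{\bar b:b\in A\})=\ol{\mu(A)}$ for all Borel sets $A$ and, for some $\varepsilon>0$,
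\begin{equation} \label{adm}
\int\big(|b|+|\im b|^{-1}\big)^\varepsilon\,\frac{|\mu|(\dd b)}{|\im b|}<\infty\,.
\end{equation}

\begin{proposition} \label{prop:adm}
If $f$ is fixed and admissible, then $\hat Z(f)\overset d\longrightarrow\mathcal N(0,V(f,f)/\beta)$.
\end{proposition}

\begin{proof}
By Fubini's theorem, $\hat Z(f)=\int\hat Y(b)\,\mu(\dd b)$. The variables $\xi_k:=\int_{\Omega_N}\xi_k(b)\,\mu(\dd b)$ are real martingale differences. We use Lemma \ref{lem:main} (i) on $\Omega_N$, and on its complement the bound $\norm{\hat Y(b)}_1\lesssim1/|\im b|$ from Proposition \ref{prop:law} (i). With \eqref{adm} this gives
\[
\Big\lVert\hat Z(f)-\sum_k\xi_k\Big\rVert_1\lesssim N^{-\kappa/4}+N^{-\kappa\varepsilon}\,.
\]
By Minkowski's inequality and Lemma \ref{lem:main} (ii), $\sum_k\E\xi_k^4\le CN^{-\kappa}$. The same lemma and Cauchy--Schwarz give $\norm{V_N(b_1,b_2)}_1\le C/|\im b_1\im b_2|$ on $\Omega_N^2$. Hence, by Lemma \ref{lem:main} (iii) and dominated convergence,
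\[
\sum_k\E_{k-1}\xi_k^2=\int_{\Omega_N^2}V_N(b_1,b_2)\,\mu(\dd b_1)\mu(\dd b_2)\longrightarrow\frac1\beta\int V(\phi_{b_1},\phi_{b_2})\,\mu(\dd b_1)\mu(\dd b_2)=\frac{V(f,f)}\beta
\]
in $L^1$. Fubini's theorem applies in the last step because the difference quotient of $\phi_b$ has norm $\pi/|\im b|$ in $L^2(\R^2)$. Theorem \ref{thm:mclt} now gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
For $c_1,\dots,c_p\in\bC$, the function $f:=\sum_j(c_j\phi_{b_j}+\bar c_j\phi_{\bar b_j})$ is admissible, and $\hat Z(f)=2\re\sum_jc_j\hat Y(b_j)$. By \eqref{covY} and \eqref{Vphi}, $V(f,f)$ is the variance of $2\re\sum_jc_jY(b_j)$. The theorem follows from Proposition \ref{prop:adm} and the Cram\'er--Wold device. \qed

\subsection{Proof of Theorem \ref{thm2}}
The class $\mathcal C^{1,r,s}(\R)$ is a vector space, so by Cram\'er--Wold it suffices to show that each of its elements $f$ is admissible. This is the Helffer--Sj\"ostrand formula, for which we take the same extension of $f$ as \cite{HK}. Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $y\ge0$ set
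\[
F(x+\ii y):=\chi(y)\big(f(x)+\ii(f(x+y)-f(x))\big)\,,\qquad F(x-\ii y):=\ol{F(x+\ii y)}\,.
\]
Then $F$ is $\mathcal C^1$, is supported in $|y|\le1$, and vanishes at infinity. The Cauchy--Pompeiu formula gives $f=\int\phi_b\,\mu(\dd b)$ with $\mu(\dd b):=\pi^{-1}\partial_{\bar b}F(b)\,\dd^2b$, and $\mu$ has the required symmetry. For $0\le y\le1$,
\[
2\,\partial_{\bar b}F(x+\ii y)=(\ii-1)\chi(y)\big(f'(x+y)-f'(x)\big)+\ii\chi'(y)\big(f(x)+\ii(f(x+y)-f(x))\big)\,.
\]
Therefore, for some $\gamma=\gamma(r,s)>0$,
\[
|\partial_{\bar b}F(x+\ii y)|\le C\min\big\{|y|^r,(1+|x|)^{-1-s}\big\}\le C|y|^\gamma(1+|x|)^{-1-\gamma}\qquad(|y|\le1)\,.
\]
On this strip $|b|+|y|^{-1}\le2(1+|x|)/|y|$, so \eqref{adm} holds for every $\varepsilon\in(0,\gamma)$. \qed

\end{document}
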